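\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{An elementary variational proof of a theorem of Franks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian diffeomorphism of the two-sphere with finitely many periodic
points has exactly two, and they are elliptic fixed points with opposite
irrational mean indices. This is the smooth case of a theorem of Franks, in the
form given by Collier, Kerman, Reiniger, Turmunkh and Zimmer. We prove it by a
short finite-dimensional minimax argument. Beyond calculus, the proof uses the
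fixed point theorems of Brouwer and Lefschetz.
\end{abstract}

\maketitle

\section{Introduction}

Give $S^2$ its standard area form $\omega$, scaled to have total area one. The
rotation through $a$ full turns about an axis is generated by a multiple of the
height function, and the number $a$ can be read off in two ways. It is the rate
at which the flow turns the tangent plane at a pole, and it is the difference
between the values of the Hamiltonian at the two poles. The rotation has finitely
many periodic points precisely when $a$ is irrational, and then it has two.
Franks showed that no other finite count occurs for any area preserving map.

\begin{thm}[\cite{f1,f2}]\label{franks}
If an area preserving homeomorphism of $S^2$ has finitely many periodic points,
then it has exactly two.
\end{thm}

Franks' proof, and the refinements by Franks and Handel \cite{fh} and Le Calvez
\cite{lc}, rest on Brouwer's translation theory and its later developments.
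Bramham and Hofer \cite{bh} approach the corresponding statement for smooth disc
maps through foliations by holomorphic curves. Collier, Kerman, Reiniger,
Turmunkh and Zimmer \cite{ckrtz} combine the resonance relations of Ginzburg and
Kerman \cite{gk} with Floer homology on the torus to obtain the following more
precise statement for smooth maps.

\begin{thm}[\cite{ckrtz}]\label{main}
Let $\phi$ be a Hamiltonian diffeomorphism of $(S^2,\omega)$ with finitely many
periodic points. Then it has exactly two, $P$ and $Q$. They are nondegenerate
elliptic fixed points of $\phi$, their mean indices
$\Delta(P),\Delta(Q)\in\R/4\Z$ are irrational, and
\[
\Delta(P)+\Delta(Q)=0 \mod 4 .
\]
\end{thm}

The mean index is recalled in Section \ref{meanindex}. For maps already known to
have two periodic points, Ginzburg and G\"urel \cite[Proposition 3.3]{gg} give
another Floer-theoretic proof of the remaining assertions. Shelukhin \cite{sh}
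proved a version of Franks' theorem for $\mathbb{CP}^n$ in which fixed points are
counted homologically, and Allais \cite{al} reproved it with generating
functions. Both use barcodes and a Smith-type inequality.

The purpose of this note is to prove Theorem \ref{main} from first principles.
We use no Floer theory, translation theory or Poincar\'e--Birkhoff theorem, and
we assume nothing about spectral invariants. No generic perturbation is needed,
and degenerate and hyperbolic points are excluded by the same argument.

\subsection{On the proof of Theorem \ref{main}}

A minimax argument shows that a nontrivial compactly supported Hamiltonian
diffeomorphism of a disc of area one has a fixed point whose action is nonzero
and bounded by a universal constant $C$. The complement of a fixed point $P$ in
$S^2$ is such a disc. If the linearized flow turns by at most half a turn at
$P$, the Hamiltonian can be cut off there so that the new closed orbits do not
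wind around $P$, and hence have negligible action. For each $k$ this produces a
fixed point $z_k\neq P$ of $\phi^k$ with
\[
0<|(\text{action of } z_k)-m_k|\le C ,
\]
where $m_k$ is an integer nearest to the number of turns made at $P$ in time
$k$. When there are finitely many periodic points, the upper bound forces the
action of $z_k$ to equal $k\rho$ for large $k$, where $\rho$ is the rotation
number at $P$. The lower bound then forces $\rho$ to be irrational. So every
periodic point has index $+1$, and the Lefschetz formula says that there are two.
The equality of action and rotation number gives the relation between their mean
indices.

\subsection{Sources of the ideas}

The closest earlier work is that of Bramham and Pirnapasov \cite{bp}. They extend
Viterbo's spectral invariants to smooth isotopies of the closed disc, using an
extension whose new orbits do not wind. By subtracting full turns and iterating,
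they show that the mean action on the boundary is a limit of mean actions of
interior periodic points. Proposition \ref{sphere} below is the counterpart on
the sphere of the estimate in the proof of their Corollary 2, and has the same
outline. Their result does not apply directly here, because a diffeomorphism of
the sphere need not extend smoothly to the boundary of the disc
$S^2\setminus\{P\}$ in area coordinates. For further work on mean actions of
disc maps see \cite{acps} and \cite{li}; the latter also uses finite-dimensional
generating families.

Proposition \ref{plane} is a weak form of results of Viterbo \cite{vi}, who also
introduced the idea of finding periodic points by comparing a uniform bound on
selected actions with their linear growth under iteration. Our proof of it uses
Chaperon's broken orbits \cite{ch} and a standard saddle point argument
\cite{ra}. The contributions of this note are the short direct proof of that
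proposition, the cut-off at a fixed point, and the observation that the resulting
two-sided estimate gives all of Theorem \ref{main}.

\section{Background material and conventions}

\subsection{Hamiltonian flows and static points}

A Hamiltonian is a smooth family of functions $H_t$, $t\in[0,1]$. Its flow
$\phi^t_H$ is generated by the vector field $X_H$ with $i_{X_H}\omega=-dH_t$. On
the plane, where $\omega=dx\wedge dy$, this means $\dot x=-\partial_yH$ and
$\dot y=\partial_xH$. Since $S^2$ is simply connected, every smooth area
preserving isotopy of $S^2$ starting at the identity is such a flow. A point is
\emph{static} if it is fixed by $\phi_H^t$ for all $t$. We say that $H$ is
\emph{based at} $P$ if $P$ is static and $H_t(P)=0$ for all $t$.

Angles are measured in full turns. Given $P\in S^2$, let $I\colon S^2\to[0,1]$
assign to a point the area of the spherical cap centred at $P$ with that point on
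its boundary. Let $\theta\in\R/\Z$ be the longitude, oriented so that
$\omega=dI\wedge d\theta$. We use the two symplectic charts
\[
u=\sqrt{I/\pi}\;e^{2\pi i\theta},\qquad
z=x+iy=\sqrt{(1-I)/\pi}\;e^{-2\pi i\theta}.
\]
The first is centred at $P$. The second identifies $S^2\setminus\{P\}$ with the
open disc $D\subset\R^2$ of area one centred at the origin. We write $R_a$ for
the rotation $\theta\mapsto\theta+a$, both on the sphere and in the $u$-plane.

\begin{lem}\label{static}
Let $P$ and $Q$ be fixed points, possibly equal, of a Hamiltonian diffeomorphism
$\phi$ of $S^2$. Then $\phi=\phi^1_H$ for a Hamiltonian $H$, one-periodic in $t$,
for which $P$ and $Q$ are static.
\end{lem}

\begin{proof}
Let $\phi^t$ be a Hamiltonian isotopy from $\id$ to $\phi$. The bundle
$SO(3)\to S^2$, $T\mapsto T(P)$, has connected fibres, so there is a smooth path
of rotations with $T_0=T_1=\id$ and $T_t(P)=\phi^t(P)$. Replacing $\phi^t$ by
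$T_t^{-1}\phi^t$ makes $P$ static.

If $Q\ne P$, its orbit now lies in a closed round disc $D'\subset D$. Fix a
cut-off function with compact support in $D$ that equals $1$ near $D'$. Multiply
it by the linear Hamiltonian of the translation by $v\in\R^2$, and let $\tau_v$
be the time-one map of the product. For $v(t)=\phi^t(Q)-Q$ we have
$\tau_{v(t)}(Q)=\phi^t(Q)$ and $\tau_{v(0)}=\tau_{v(1)}=\id$. So the isotopy
$\tau_{v(t)}^{-1}\phi^t$ ends at $\phi$ and fixes both points. Finally,
reparametrize time so that the isotopy is stationary near $t=0$ and $t=1$.
\end{proof}

\subsection{The action}

Let $H$ be a compactly supported Hamiltonian on $\R^2$, or a Hamiltonian on $S^2$
based at $P$. Let $z$ be a fixed point of $\phi^1_H$, with $z\neq P$ in the
second case, and let $\gamma(t)=\phi^t_H(z)$. The \emph{action} of $z$ is
\[
\A_H(z)=\int_0^1H_t(\gamma(t))\,dt+\int_\gamma y\,dx .
\]
On $D$ we have $(1-I)\,d\theta=\frac12(y\,dx-x\,dy)$, so on the sphere
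\begin{equation}\label{action}
\A_H(z)=\int_0^1H_t(\gamma(t))\,dt+\int_\gamma(1-I)\,d\theta .
\end{equation}

For $m\in\Z$, the isotopy $R_{-mt}\circ\phi^t_H$ also ends at $\phi^1_H$. Its
Hamiltonian $H'_t=H_t\circ R_{mt}-mI$ is based at $P$. Passing from $H$ to $H'$
changes the two terms of \eqref{action} by $-m\int_0^1 I(\gamma)\,dt$ and
$-m\int_0^1(1-I(\gamma))\,dt$. Therefore
\begin{equation}\label{shift}
\A_{H'}(z)=\A_H(z)-m .
\end{equation}
If $H$ is one-periodic, then $kH_{kt}$ generates the flow $\phi_H^{kt}$, and the
action of a fixed point $z$ of $\phi^1_H$ with respect to $kH_{kt}$ is
$k\A_H(z)$.

\subsection{The rotation number and the mean index}\label{meanindex}

A path $\Phi_t$ in $SL(2,\R)$ starting at the identity has a polar decomposition
\[
\Phi_t=R_{\alpha(t)}e^{B_t},\qquad \alpha(0)=0,\quad B_0=0,
\]
where $\alpha(t)$ is real, $B_t$ is symmetric and traceless, and both are as
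smooth as $\Phi_t$. For $v\neq0$ we have $\langle e^{B_t}v,v\rangle>0$, so the
angle between $v$ and $e^{B_t}v$ stays below a quarter turn. Hence, following the
argument continuously in $t$,
\begin{equation}\label{quarter}
\bigl|\arg(\Phi_tv)-\arg(v)-\alpha(t)\bigr|<\tfrac14 .
\end{equation}
Extend a path given on $[0,1]$ by $\Phi_{t+1}=\Phi_t\Phi_1$. By \eqref{quarter},
the real Poincar\'e rotation number of its action on the circle of rays is
\[
\rho=\lim_{k\to\infty}\alpha(k)/k .
\]
If $\Phi_1$ is conjugate in $SL(2,\R)$ to $R_a$, then $\rho=a \bmod 1$. The
\emph{mean index} of the path, in the sense of \cite{sz}, is $2\rho$.

The mean index $\Delta(P)$ of a fixed point $P$ of $\phi^1_H$ is that of the
linearized flow along its orbit, in a symplectic trivialization that extends over
a spanning disc. Since $TS^2$ has Chern number $2$, it is well defined modulo $4$.
When $P$ is static we take $\Phi_t=D\phi^t_H(P)$ in the chart $u$, and write
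$\rho(P)$ for its rotation number. Then $\Delta(P)=2\rho(P) \bmod 4$.

Another isotopy with the same time-one map differs from $\phi^t_H$ by a loop.
This adds to $\Delta(P)$ twice the degree, in $\pi_1(SL(2,\R))=\Z$, of the
linearized loop along the orbit of $P$. That degree is defined modulo $2$, and by
continuity it is the same at all points of $S^2$. So the irrationality of
$\Delta(P)$ and the value of $\Delta(P)+\Delta(Q)$ modulo $4$ do not depend on
the isotopy, and we may prove Theorem \ref{main} with any $H$ that generates
$\phi$.

\section{Proof of Theorem \ref{main}}

\subsection{A fixed point with bounded nonzero action}

\begin{prop}\label{plane}
There is a universal constant $C$ with the following property. Let $G$ be a
Hamiltonian on $\R^2$ with compact support in $[0,1]\times D$, and let
$g=\phi^1_G$. Suppose that, for some $z_*\in\R^2$ and $0<r\le1$,
\begin{equation}\label{moves}
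|g(z)-z|\ge r\quad\text{whenever}\quad|z-z_*|\le 2r .
\end{equation}
Then $g$ has a fixed point $z$ with $r^2/4\le|\A_G(z)|\le C$.
\end{prop}

We will realize the actions as the critical values of a function of finitely many
variables. Both bounds come from adding to it a test function
$h\in C_c^\infty(\R^2)$. We write $\|h\|=\max|h|$.

\subsubsection{Broken orbits}

Write $g=g_N\circ\dots\circ g_1$, where $g_j$ is the flow of $G$ from time
$(j-1)/N$ to time $j/N$, and put $(X,Y)=g_j(x,y)$. Take $N\geq 2$ so large that
$\partial X/\partial x\ge\frac12$ everywhere, for every $j$. Then $(X,y)$ are
global coordinates on the plane. Let $S_j$ be the integral of $G_t\,dt+y\,dx$
along the orbit segment from $(x,y)$ to $(X,Y)$. By Hamilton's equations, only the
boundary terms survive in its first variation, so $dS_j=Y\,dX-y\,dx$. Thus
$V_j(X,y)=S_j-y(X-x)$ is a compactly supported function with
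\[
dV_j=(Y-y)\,dX+(x-X)\,dy .
\]

Let $W=\R^{2N}$ be the space of sequences $w=(X_j,y_j)_{j\in\Z/N\Z}$. The pair
$(X_j,y_j)$ determines an orbit segment from a point $(x_j,y_j)$ to
$(X_j,Y_j)=g_j(x_j,y_j)$. Define $p(w)=(X_N,y_1)$ and
\[
K(w)=\sum_jy_j(X_j-X_{j-1}),\qquad
F_h(w)=K(w)+\sum_jV_j(X_j,y_j)+h(p(w)).
\]
The derivatives of $F_0$ measure the jumps between consecutive segments:
\[
\frac{\partial F_0}{\partial X_j}=Y_j-y_{j+1},\qquad
\frac{\partial F_0}{\partial y_{j+1}}=x_{j+1}-X_j .
\]
The term $h(p(w))$ contributes only to the pair of derivatives with $j=N$. So at
a critical point $w$ of $F_h$ the segments join to form one orbit, running from
$z=(x_1,y_1)$ to $g(z)=(X_N,Y_N)$, and
\begin{equation}\label{crit}
|p(w)-z|\le|g(z)-z|=|\nabla h(p(w))| .
\end{equation}
If moreover $g(z)=z$, then $X_{j-1}=x_j$ for all $j$, and so
\begin{equation}\label{value}
F_h(w)=\sum_jS_j+h(z)=\A_G(z)+h(z).
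\end{equation}

\subsubsection{Two minimax values}

Split $W=E^0\oplus E^-\oplus E^+$ into the kernel and the negative and positive
eigenspaces of the quadratic form $K$, and put $W^\pm=E^0\oplus E^\pm$. The kernel
consists of the constant sequences, so $p\colon E^0\to\R^2$ is an isomorphism. Let
$\B$ be the set of continuous maps $\eta\colon W\to W$ for which $\eta-\id$ is
bounded. It is closed under composition. Set
\[
c_+(h)=\inf_{\eta\in\B}\ \sup_{\eta(W^-)}F_h,\qquad
c_-(h)=\sup_{\eta\in\B}\ \inf_{\eta(W^+)}F_h .
\]

\begin{lem}\label{minimax}
For all $h,h'\in C_c^\infty(\R^2)$:
\begin{itemize}
\item[(i)] $c_+(h)\ge c_-(h')+h(z_*)-h'(z_*)$;
\item[(ii)] $c_\pm(h)$ are finite, and $|c_\pm(h)-c_\pm(h')|\le\|h-h'\|$;
\item[(iii)] $c_\pm(h)$ are critical values of $F_h$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The linear map $L\colon W^-\times W^+\to W\times\R^2$,
$L(a,b)=(a-b,\,p(a))$, is injective, and hence an isomorphism by a dimension
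count. For $\eta,\eta'\in\B$, the map
\[
(a,b)\mapsto\bigl(\eta(a)-\eta'(b),\,p(\eta(a))-z_*\bigr)
\]
has the form $L+M$ with $M$ continuous and bounded. It has a zero, because
$-L^{-1}M$ has a fixed point by Brouwer's theorem. So there is a point
$w\in\eta(W^-)\cap\eta'(W^+)$ with $p(w)=z_*$. At this point
$F_h(w)=F_{h'}(w)+h(z_*)-h'(z_*)$, and (i) follows.

(ii) The function $F_h-K$ is bounded, so the choice $\eta=\id$ gives
$c_+(h)<\infty$ and $c_-(h)>-\infty$. By (i), $c_-(h)\le c_+(h)$, so both are
finite. The estimate holds because $|F_h-F_{h'}|\le\|h-h'\|$.

(iii) Let $c=c_+(h)$. Suppose that $|\nabla F_h|\ge\delta$ on
$\{|F_h-c|\le\delta\}$ for some $\delta>0$. Then the flow of the bounded vector
field $-\nabla F_h/\sqrt{1+|\nabla F_h|^2}$, run for a long enough time, is an
element of $\B$ that carries $\{F_h\le c+\delta\}$ into $\{F_h\le c-\delta\}$.
This contradicts the definition of $c$. Hence there are points $w_n$ with
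$F_h(w_n)\to c$ and $\nabla F_h(w_n)\to0$.

If a subsequence converges, we are done. Otherwise $|w_n|\to\infty$. Since
$\nabla(F_h-K)$ is bounded, so are the components of $w_n$ in $E^\pm$. Thus the
component in $E^0$ tends to infinity, and so do $p(w_n)$ and all the pairs
$(X_j,y_j)$ of $w_n$. For large $n$ we then have $F_h=K$ near $w_n$. It follows
that $\nabla K(w_n)\to0$, and therefore $c=\lim K(w_n)=0$. This is a critical
value too, attained at all distant points of $E^0$. For $c_-(h)$, use the upward
flow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
Fix, independently of $G$, a function $h_0\in C^\infty_c(\R^2)$ with
$|\nabla h_0|\ge2$ on the closed disc of radius $3$ about the origin. Since $D$
has radius less than $1$, the map $g$ moves every point by less than $2$. At a
critical point $w$ of $F_{h_0}$, \eqref{crit} therefore gives $|p(w)|>3$ and then
$|z|>1$. So $z$ lies outside $D$ and is fixed with action zero, and
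$F_{h_0}(w)=h_0(z)$ by \eqref{value}. By Lemma \ref{minimax},
$|c_\pm(h_0)|\le\|h_0\|$, and so
\begin{equation}\label{upper}
|c_\pm(h)|\le C:=2\|h_0\|+1\qquad\text{whenever }\|h\|\le1 .
\end{equation}

Now choose $h$ supported within distance $r$ of $z_*$, with $|\nabla h|<r$ and
$h(z_*)=\|h\|=r^2/2$. At a critical point $w$ of $F_h$, \eqref{crit} gives
$|p(w)-z|\le|g(z)-z|<r$. By \eqref{moves} we have $|z-z_*|>2r$, so $z$ and $p(w)$
lie outside the support of $h$. Then $g(z)=z$ by \eqref{crit}, and
$F_h(w)=\A_G(z)$ by \eqref{value}. The critical values of $F_0$ are actions as
well. Thus $c_+(h)$ and $c_-(0)$ are actions of fixed points of $g$. They differ
by at least $r^2/2$ by Lemma \ref{minimax}(i), so one of them has absolute value
at least $r^2/4$. Both satisfy \eqref{upper}.
\end{proof}

\subsection{Transfer to the sphere}

In this subsection $H$ is a Hamiltonian on $S^2$ based at $P$, and
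$\Phi_t=R_{\alpha(t)}e^{B_t}$ is its linearized flow at $P$. Let
$U_\eps=\{|u|\le\eps\}$. The constants implied by $O(\cdot)$ may depend on $H$,
but not on $\eps$ or on the orbit considered.

\begin{lem}\label{cut}
Suppose that $|\alpha(1)|\le\frac12$. For every small $\eps>0$ there is a
Hamiltonian $G$, equal to $0$ near $P$ and to $H$ outside $U_\eps$, such that
$\A_G(z)=O(\eps^2)$ for every fixed point $z\ne P$ of $\phi^1_G$ whose orbit meets
$U_\eps$.
\end{lem}

\begin{proof}
On a fixed coordinate disc about $P$, write $H_t=q_t+f_t$, where $q_t$ is the
quadratic form generating $\Phi_t$, $f_t=O(|u|^3)$ and $\nabla f_t=O(|u|^2)$. For
$s\in[0,1]$, let $q^s_t$ be the quadratic form generating the linear flow
\[
\Phi^s_t=R_{s\alpha(t)}e^{sB_t}.
\]
It is smooth in $(s,t)$, with $q^0_t=0$ and $q^1_t=q_t$. Fix a smooth function
$\kappa\colon\R\to[0,1]$ with $|\kappa'|\le1$ that equals $0$ on $(-\infty,-2]$
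and $1$ on $[0,\infty)$. Then $\chi(u)=\kappa(\eps\log(|u|/\eps))$ vanishes near
$0$, equals $1$ outside $U_\eps$, and satisfies $|\nabla\chi|\le\eps/|u|$. Define
\[
G_t(u)=q_t^{\chi(u)}(u)+\chi(u)f_t(u),
\]
and extend $G$ by $H$ to the rest of the sphere. On the coordinate disc,
$G_t=O(|u|^2)$ and
\begin{equation}\label{field}
X_{G_t}(u)=X_{q^s_t}(u)\big|_{s=\chi(u)}+O\bigl(\eps|u|+|u|^2\bigr).
\end{equation}

Let $u(t)$, $0\le t\le1$, be an orbit of $G$ other than $P$ that meets $U_\eps$.
By \eqref{field}, $\dot u=O(|u|)$. Gronwall's inequality shows that, for small
$\eps$, the orbit stays in the coordinate disc, with $u(t)=O(\eps)$ and
$u(t)=O(|u(0)|)$. The bound on $\nabla\chi$ gives
$\frac{d}{dt}\chi(u(t))=O(\eps)$. So, for the constant $s=\chi(u(0))$, equation
\eqref{field} becomes $\dot u=X_{q^s_t}(u)+O(\eps|u(0)|)$. By variation of
constants,
\[
u(t)=\Phi^s_t\,u(0)+O\bigl(\eps|u(0)|\bigr).
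\]
The matrices $(\Phi^s_t)^{-1}$ are uniformly bounded, so the angle between $u(t)$
and $\Phi^s_tu(0)$ is $O(\eps)$ for all $t$. Applying \eqref{quarter} to
$\Phi^s_t$, we find that along the orbit
\[
\Bigl|\int d\theta\Bigr|\le s|\alpha(1)|+\tfrac14+O(\eps)\le\tfrac34+O(\eps)<1 .
\]
If the orbit is closed, this integral is an integer and so vanishes. By
\eqref{action} the action is then $\int G_t\,dt-\int I\,d\theta$. This is
$O(\eps^2)$, because $G_t$ and $I$ are $O(\eps^2)$ along the orbit and
$\dot\theta=O(1)$.
\end{proof}

\begin{prop}\label{sphere}
Suppose that $\phi^1_H\ne\id$, and let $m$ be an integer with
$|\alpha(1)-m|\le\frac12$. Then $\phi^1_H$ has a fixed point $z\ne P$ with
\[
0<|\A_H(z)-m|\le C,
\]
where $C$ is the constant of Proposition \ref{plane}.
\end{prop}

\begin{proof}
Replacing $\phi^t_H$ by $R_{-mt}\circ\phi^t_H$ subtracts $m$ from $\alpha(1)$ and,
by \eqref{shift}, from every action. So we may assume that $m=0$.

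Choose a point $z_*\in D$ that is not fixed by $\phi^1_H$. For small $r>0$, the
closed disc of radius $2r$ about $z_*$ lies in $D$, and $\phi^1_H$ moves each of
its points by at least $r$. Fix such an $r\le 1$. For $0\le t\le1$, the orbits
starting in this disc fill a compact set that misses $P$, and hence misses
$U_\eps$ for small $\eps$. They are then also orbits of the Hamiltonian $G$ of
Lemma \ref{cut}. Thus $G$, extended by zero from $D$ to $\R^2$, satisfies
\eqref{moves}.

Proposition \ref{plane} gives a fixed point $z$ of $\phi^1_G$ with
$r^2/4\le|\A_G(z)|\le C$. It lies in $D$, since its action is nonzero. As $r$ does
not depend on $\eps$, Lemma \ref{cut} shows that its orbit misses $U_\eps$ once
$\eps$ is small enough. It is therefore a closed orbit of $H$, with the same
action.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{irr}
Let $H$ be one-periodic and based at $P$. Suppose that $\phi=\phi^1_H$ has finitely
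many periodic points, all of them fixed. Then:
\begin{itemize}
\item[(i)] $\rho(P)=\A_H(z)$ for some fixed point $z\neq P$;
\item[(ii)] $\rho(P)$ is irrational, and $D\phi(P)$ has eigenvalues
$e^{\pm2\pi i\rho(P)}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\rho=\rho(P)$. For $k\ge1$ let $m_k$ be an integer nearest to $\alpha(k)$,
so that $m_k/k\to\rho$. The map $\phi^k$ is not the identity, and it has the same
fixed points as $\phi$. Proposition \ref{sphere}, applied to $kH_{kt}$, gives a
fixed point $z_k\ne P$ of $\phi$ with
\[
0<|k\A_H(z_k)-m_k|\le C .
\]
By the upper bound, $\A_H(z_k)\to\rho$. There are only finitely many fixed points,
so $\A_H(z_k)=\rho$ for all large $k$. This proves (i), and the lower bound now
says that
\begin{equation}\label{never}
m_k\ne k\rho\qquad\text{for all large }k .
\end{equation}

Suppose that some power $\Phi_k=\Phi_1^k$, $k\geq1$, has an eigenvector $v$ with a
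positive eigenvalue. Passing to a multiple, we may take $k$ as large as we like.
The argument of $\Phi_tv$ changes by an integer $n$ over $[0,k]$, and hence by $jn$
over $[0,jk]$. By \eqref{quarter}, $|\alpha(jk)-jn|<\frac14$ for all $j\ge1$.
Taking $j=1$ gives $n=m_k$, and letting $j\to\infty$ gives $n=k\rho$. This
contradicts \eqref{never}.

So the eigenvalues of $\Phi_1\in SL(2,\R)$ are neither real nor roots of unity.
Hence $\Phi_1$ is conjugate to an irrational rotation, whose angle is $\rho$ modulo
$1$. This proves (ii).
\end{proof}

\subsection{Counting the periodic points}

Let $\phi$ be as in Theorem \ref{main}. Choose an iterate $\psi$ of $\phi$ that
fixes all the periodic points. Lemma \ref{static} and Proposition \ref{irr}(ii)
apply to $\psi$ at each of its fixed points $P$, after subtracting $H_t(P)$ from
the Hamiltonian. They give
\[
\det\bigl(\id-D\psi(P)\bigr)=\bigl|1-e^{2\pi i\rho(P)}\bigr|^2>0 .
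\]
So every fixed point of $\psi$ has index $+1$. The Lefschetz number of $\psi$ is
$2$, and therefore $\phi$ has exactly two periodic points, $P$ and $Q$. The map
$\phi$ permutes them, and it has a fixed point because its own Lefschetz number is
$2$. Hence it fixes both.

By Lemma \ref{static}, $\phi=\phi^1_H$ for a one-periodic $H$ for which $P$ and $Q$
are static. Apply Proposition \ref{irr} to $H_t-H_t(P)$, which is based at $P$, and
to $H_t-H_t(Q)$, which is based at $Q$. By part (ii), both points are nondegenerate
and elliptic, and their mean indices $2\rho(P)$ and $2\rho(Q)$ are irrational. In
part (i) the point $z$ can only be the other fixed point, whose orbit is constant.
Thus
\[
\rho(P)=\int_0^1\bigl(H_t(Q)-H_t(P)\bigr)\,dt,\qquad
\rho(Q)=\int_0^1\bigl(H_t(P)-H_t(Q)\bigr)\,dt .
\]
Adding these gives $\Delta(P)+\Delta(Q)=0 \bmod 4$, which proves Theorem
\ref{main}. \qed

\end{document}
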